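# A short proof of the Chen–Li–Zou asymptotics for the planar Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Zou described the positive solutions of $-\Delta u=v^p$, $-\Delta v=u^q$ in a planar domain as $p\to\infty$, when $q-p$ and the scaled energy stay bounded. We give a short proof of their full theorem from textbook facts about the Laplacian. It uses no moving planes, no Brezis–Merle theory and no pointwise decay estimate, and it quotes no classification theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Write its Dirichlet Green function and its Robin function as
$$G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y),\qquad R(x)=H(x,x).$$
We consider classical solutions $(u_p,v_p)$ of
$$-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega, \tag{1}$$
where $p\to\infty$ and
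$$q=p+\theta_p,\qquad 0\le\theta_p\to\theta<\infty,\qquad \limsup_{p\to\infty}\,p\int_\Omega\nabla u_p\cdot\nabla v_p<\infty. \tag{2}$$

**Theorem** (Chen–Li–Zou [CLZ, Theorem 1.1]). *Assume (1) and (2). There are a subsequence and a nonempty finite set $S=\{a_1,\dots,a_k\}\subset\Omega$ with the following properties. For small $r>0$, let $x_{i,p}$ and $y_{i,p}$ be maximum points of $u_p$ and $v_p$ on $\overline B_{2r}(a_i)$, and put $m_{i,p}=u_p(x_{i,p})$ and $\mu_{i,p}^{-2}=p\,m_{i,p}^{p-1}$. Then:*

**(i)** *$u_p(x_{i,p})$, $v_p(y_{i,p})$, $\|u_p\|_\infty$ and $\|v_p\|_\infty$ tend to $\sqrt e$.*

**(ii)** *$x_{i,p}\to a_i$, $y_{i,p}\to a_i$, $\mu_{i,p}\to0$ and $(x_{i,p}-y_{i,p})/\mu_{i,p}\to0$.*

**(iii)** *$pu_p$ and $pv_p$ tend to $8\pi\sqrt e\sum_iG(\cdot,a_i)$ in $C^2_{\rm loc}(\overline\Omega\setminus S)$.*

**(iv)** *$\nabla R(a_i)-2\sum_{j\ne i}\nabla_xG(a_i,a_j)=0$ for every $i$.*

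**(v)** *In $C^2_{\rm loc}(\mathbb R^2)$,*
$$\frac p{m_{i,p}}\big(u_p(x_{i,p}+\mu_{i,p}x)-m_{i,p}\big)\to U_\theta(x):=-2\log\Big(1+\frac{e^{\theta/2}}8|x|^2\Big),$$
$$\frac p{m_{i,p}}\big(v_p(x_{i,p}+\mu_{i,p}x)-m_{i,p}\big)\to V_\theta(x):=U_\theta(x)+\frac\theta2 .$$
*The pair $(U_\theta+\theta/2,V_\theta)$ solves the Liouville system $-\Delta U=e^V$, $-\Delta V=e^U$ with $e^U,e^V\in L^1(\mathbb R^2)$.*

**(vi)** *$p\int_\Omega\nabla u_p\cdot\nabla v_p$, $p\int_\Omega|\nabla u_p|^2$ and $p\int_\Omega|\nabla v_p|^2$ tend to $8\pi e\,k$.*

### Previous proofs

For $p=q$ one has $u=v$. In this scalar case, least energy solutions were analysed by Ren–Wei [RW] and by Adimurthi–Grossi [AG], who found the rescaling in (v). De Marchis–Ianni–Pacella [DIP] treated all positive solutions of bounded scaled energy and showed that the limiting peak heights are at least $\sqrt e$. Equality was proved, starting from [DIP], by De Marchis–Grossi–Ianni–Pacella [DGIP] and by Thizy [T].

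The proof for the system in [CLZ] has five main ingredients:

- moving planes and the Kelvin transform near $\partial\Omega$;
- the Chanillo–Kiessling classification [CK] for the Liouville system, applied to two different blow-ups to compare the maxima of $u$ and $v$;
- the Brezis–Merle inequality [BM], to construct $S$;
- Pohozaev identities;
- a pointwise decay estimate for the rescaled solutions, to compute the height $\sqrt e$.

Kamburov–Sirakov [KS] showed that the energy bound is automatic in star-shaped domains. Recently Guo–Pu [GP] extended the quantization and location results to comparable exponents, with much finer expansions and local uniqueness. Some of their steps are simpler than those of [CLZ]. They compare $u$ and $v$ by the maximum principle (Lemma 2.1 there). They also obtain finiteness of $S$, and energy at least $8\pi e$ at each point, from sharp $L^s$ bounds for $G$ (Proposition 2.6; see also Lemma 2.7). They still use moving planes at the boundary (Lemma 2.5) and quote the theory of entire solutions of the Liouville system.

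### What is new

The theorem is known, and the contribution is the proof. Even with the shortcuts of [GP] and [T] inserted, the argument of [CLZ] rests on two substantial nonlinear results: the boundary estimate by moving planes and the classification [CK]. We remove both, and we merge several of the remaining steps.

1. **One inequality** (Lemma 1) gives the uniform bound, the finiteness of $S$ and the sharp lower bound for the heights.
2. **One Pohozaev identity** with a free centre (Lemma 4) gives the relation between mass and energy, and the location of the peaks. It also excludes boundary concentration, by a sign.
3. **The limit profile is computed directly** (Lemma 5). The blow-up limit inherits the bounds $V-U\in L^\infty$ and $\nabla U\in L^4$. These reduce its identification to the Liouville theorems for subharmonic and holomorphic functions.

The height $\ell$ and the mass $\gamma$ of a peak are then found together from the chain
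$$4\pi\ell\ \le\ \gamma\log\ell\ \le\ 8\pi\ell\log\ell\ \le\ 4\pi\ell .$$
The three inequalities come from Lemma 1, the Pohozaev identity and Fatou's lemma, in that order.

Several devices have earlier sources. Lemma 1 exploits the exponential integrability of $G$, as [BM] does. Lemma 2 is a variant of known comparisons between the components [S, GP]. The Pohozaev identity for (1) is due to Mitidieri [M]. Shifting its centre along the normal is an idea from [RoW], used for the scalar equation in [DIP]; here a shift independent of $p$ suffices. The holomorphic function in Lemma 5 is classical; see [CW] for a complex-analytic proof of the scalar classification of [CL]. Bounding the height from above by positivity and Fatou's lemma is Thizy's idea [T]. No result of these papers is assumed below.

### Conventions and standard facts

We work along a sequence $p\to\infty$ and usually omit the index $p$. Estimates are asserted for large $p$, and $C,c$ denote positive constants independent of $p$. We write $B_\rho=B_\rho(0)$ and $D=\operatorname{diam}\Omega$.

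We use Green's representation formula, the two Liouville theorems just mentioned, and the local $W^{2,s}$ and Schauder estimates up to the boundary [GT]. In particular, $u,v\in C^2(\overline\Omega)$.

The function $G$ is symmetric and continuous on $\overline\Omega\times\overline\Omega$ off the diagonal, and it vanishes when one argument lies on $\partial\Omega$. The function $H$ is smooth in $\Omega\times\Omega$. The maximum principle gives, for compact $K\subset\Omega$,
$$0\le G(x,y)\le\frac1{2\pi}\log\frac D{|x-y|}\quad(x,y\in\overline\Omega),\qquad |\nabla_xG(x,y)|\le\frac{C_K}{|x-y|}\quad(x\in K,\ y\in\Omega). \tag{3}$$

## 2. Two estimates

Put $f=pv^p$ and $g=pu^q$, so that $-\Delta(pu)=f$ and $-\Delta(pv)=g$. Integration by parts and (2) give
$$\int_\Omega vf=\int_\Omega ug=p\int_\Omega\nabla u\cdot\nabla v\le C,\qquad\text{and hence}\qquad \int_\Omega (f+g)\le C. \tag{4}$$
The second bound holds because $f\le 2vf+p2^{-p}$ and $g\le 2ug+p2^{-p}$.

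**Lemma 1.** *For $0<\alpha<2$, $0<\rho\le D$ and $x\in\overline\Omega$,*
$$2\pi\alpha\,u(x)\le\int_{\Omega\cap B_\rho(x)}f\log v+\frac{2\pi D^\alpha\rho^{2-\alpha}}{2-\alpha}+\frac Cp\log\frac D\rho .$$

*Proof.* By Green's formula and (3),
$$2\pi\alpha\,u(x)\le\int_\Omega \alpha\log\frac D{|x-y|}\;v(y)^p\,dy .$$
By (4), the part outside $B_\rho(x)$ is at most $\frac Cp\log\frac D\rho$. Inside $B_\rho(x)$, use Young's inequality $st\le e^s+t\log t$ with $s=\alpha\log(D/|x-y|)$ and $t=v(y)^p$. Here $t\log t=f\log v$, and the integral of $e^s$ over $B_\rho(x)$ is $2\pi D^\alpha\rho^{2-\alpha}/(2-\alpha)$. ∎

**Lemma 2.** *We have $u\le C$ and $|u-v|\le C/p$ in $\Omega$.*

*Proof.* The first bound follows from Lemma 1 with $\alpha=1$ and $\rho=D$, using $\log v\le v$ and (4). Thus $u^s|\log u|\le C$ for $1\le s\le2$, and the mean value theorem in the exponent gives $|u-u^{q/p}|\le C/p$.

Now $-\Delta(u-v)=v^p-u^q$, and $u-v=0$ on $\partial\Omega$. At a positive maximum of $u-v$ we have $v^p\ge u^q$, so $u-v\le u-u^{q/p}\le C/p$. At a negative minimum we have $v^p\le u^q$, so $u-v\ge u-u^{q/p}\ge-C/p$. ∎

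## 3. The concentration set

By (4), we may fix a subsequence along which $f\,dx$, $g\,dx$ and $\frac12(vf+ug)\,dx$ converge weakly as measures on the compact set $\overline\Omega$. Call the last limit $\mathcal E$, and define the finite set
$$S=\{a\in\overline\Omega:\ E_a\ge1\},\qquad\text{where } E_a=\mathcal E(\{a\}).$$
Let $\gamma_a$ and $\tilde\gamma_a$ be the masses at $a$ of the limits of $f\,dx$ and $g\,dx$.

**Lemma 3.** *The set $S$ is nonempty. On each compact subset of $\overline\Omega\setminus S$ we have $u,v\le\frac12$ for large $p$, so the three limit measures are supported on $S$. Moreover, $\gamma_a=\tilde\gamma_a$ for $a\in S\cap\Omega$, and*
$$pu,\ pv\ \to\ h:=\sum_{a\in S\cap\Omega}\gamma_aG(\cdot,a)\qquad\text{in }C^2_{\rm loc}(\overline\Omega\setminus S). \tag{5}$$

*Proof.* Suppose that $\zeta_p\in\overline\Omega$ and $\zeta_p\to a\notin S$ along a subsequence. Lemma 1 with $\alpha=1$, together with $f\log v\le vf+ug$, gives
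$$2\pi\limsup u(\zeta_p)\le2\mathcal E\big(\overline B_{2\rho}(a)\big)+2\pi D\rho .$$
Letting $\rho\to0$, we get $\limsup u(\zeta_p)\le1/\pi<1/2$. By compactness and Lemma 2, $u,v\le\frac12$ on each compact subset of $\overline\Omega\setminus S$ for large $p$. In particular, $f,g\to0$ uniformly on such sets.

If $S$ were empty, we would have $u,v\le\frac12$ on $\overline\Omega$. Green's formula would then give $\|u+v\|_\infty\le C2^{-p}\|u+v\|_\infty$, which is impossible.

Let $K\subset\overline\Omega\setminus S$ be compact, and let $\chi$ be a continuous cutoff equal to $1$ near $S$ and to $0$ near $K$. For $x\in K$, write
$$pu(x)=\int_\Omega \chi\,G(x,\cdot)f+\int_\Omega(1-\chi)\,G(x,\cdot)f .$$
The second term tends to $0$ uniformly. The functions $\chi G(x,\cdot)$, $x\in K$, vanish on $\partial\Omega$ and form a compact subset of $C(\overline\Omega)$. So the first term tends to $h(x)$ uniformly on $K$.

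Likewise $pv\to\sum_{a\in S\cap\Omega}\tilde\gamma_aG(\cdot,a)$. By Lemma 2 the two limits differ by a bounded function, so $\gamma_a=\tilde\gamma_a$ for $a\in S\cap\Omega$.

The $W^{2,s}$ estimates now give convergence in $C^1_{\rm loc}(\overline\Omega\setminus S)$. Then $\nabla f=pv^{p-1}\nabla(pv)$ and $\nabla g=qu^{q-1}\nabla(pu)$ tend to $0$ locally uniformly on $\overline\Omega\setminus S$, and the Schauder estimates give (5). ∎

**Lemma 4.** *We have $S\subset\Omega$. For $a\in S$, let $h_a=h+\frac{\gamma_a}{2\pi}\log|\cdot-a|$, which is smooth near $a$. Then*
$$\gamma_a^2=8\pi E_a\qquad\text{and}\qquad\nabla h_a(a)=0 .$$

*Proof.* Put
$$F=p^2\Big(\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1}\Big)=\frac p{p+1}\,vf+\frac p{q+1}\,ug .$$
For any $b\in\mathbb R^2$ and $X=x-b$, direct differentiation gives
$$\operatorname{div}\big[(X\cdot\nabla v)\nabla u+(X\cdot\nabla u)\nabla v-(\nabla u\cdot\nabla v)X\big]=(X\cdot\nabla v)\Delta u+(X\cdot\nabla u)\Delta v=-\frac{X\cdot\nabla F}{p^2}.$$
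Fix $a\in S$ and integrate over $\omega=\Omega\cap B_\rho(a)$ with $\rho$ small. Let $\nu$ be the outer unit normal, and let
$$T(A,B)=(A\cdot\nu)B+(B\cdot\nu)A-(A\cdot B)\nu .$$
This expression is symmetric and bilinear, and $T(\nu,B)=B$. We obtain
$$2\int_\omega F=\int_{\partial\omega}(x-b)\cdot\big[T(p\nabla u,p\nabla v)+F\nu\big]. \tag{6}$$
By Lemma 3, the left side tends to $4E_a$ as $p\to\infty$, and the bracket tends to $T(\nabla h,\nabla h)$ uniformly on $\Omega\cap\partial B_\rho(a)$.

*Suppose that $a\in\partial\Omega$.* Choose $b=a+2\rho\,\nu(a)$. On $\partial\Omega\cap B_\rho(a)$ the bracket in (6) equals $p^2(\partial_\nu u)(\partial_\nu v)\,\nu$, and $\partial_\nu u,\partial_\nu v\le0$. On the same set, for small $\rho$,
$$(x-b)\cdot\nu(x)\le\rho-2\rho\,\nu(a)\cdot\nu(x)\le0 .$$
So this part of $\partial\omega$ makes a nonpositive contribution to (6). Since the poles of $h$ are interior, $\nabla h$ is bounded near $a$. Therefore
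$$4\le4E_a\le\int_{\Omega\cap\partial B_\rho(a)}(x-b)\cdot T(\nabla h,\nabla h)=O(\rho^2),$$
which is false for small $\rho$. Hence $S\subset\Omega$.

*Now let $a\in S\subset\Omega$.* On $\partial B_\rho(a)$ we have $x-b=\rho\nu+(a-b)$ and $\nabla h=-\frac{\gamma_a}{2\pi\rho}\nu+\nabla h_a$, so
$$T(\nabla h,\nabla h)=\frac{\gamma_a^2}{4\pi^2\rho^2}\,\nu-\frac{\gamma_a}{\pi\rho}\nabla h_a+O(1).$$
Let $p\to\infty$ and then $\rho\to0$ in (6). Since $\int_{\partial B_\rho(a)}\nu=0$, we find
$$4E_a=\frac{\gamma_a^2}{2\pi}+2\gamma_a\,(b-a)\cdot\nabla h_a(a)\qquad\text{for every }b\in\mathbb R^2 .$$
Taking $b=a$ gives $\gamma_a^2=8\pi E_a>0$. Varying $b$ then gives $\nabla h_a(a)=0$. ∎

## 4. The limit profile

**Lemma 5.** *Let $\lambda>0$, and let $U,V\in C^2(\mathbb R^2)$ satisfy*
$$-\Delta U=e^V,\qquad-\Delta V=\lambda e^U,\qquad U(0)=0,\qquad\nabla U(0)=0 .$$
*Assume that $V-U$ is bounded and $\nabla U\in L^4(\mathbb R^2)$. Then*
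$$U=-2\log\Big(1+\frac\lambda8|x|^2\Big),\qquad V=U+\log\lambda,\qquad\int_{\mathbb R^2}e^V=8\pi .$$

*Proof.* Both functions are smooth by elliptic regularity. The bounded function $d=V-U-\log\lambda$ satisfies $\Delta d=\lambda e^U(e^d-1)$. Hence
$$\Delta(d^2)\ge2\lambda e^Ud\,(e^d-1)\ge0 .$$
A bounded subharmonic function on $\mathbb R^2$ is constant. So $d(e^d-1)=0$, that is, $d=0$. Thus $-\Delta U=\lambda e^U$.

Let $\partial=\frac12(\partial_1-i\partial_2)$ and $Q=\partial^2U-\frac12(\partial U)^2$. The function $Q$ is entire, since
$$4\bar\partial Q=\partial\Delta U-\partial U\,\Delta U=0 .$$
Take a radial $\eta\in C_c^\infty(\mathbb R^2)$ with integral $1$. By the mean value property,
$$Q=\eta*Q=(\partial\eta)*\partial U-\tfrac12\,\eta*(\partial U)^2 .$$
The right side tends to $0$ at infinity because $\nabla U\in L^4$. Hence $Q=0$.

The real function $\phi=e^{-U/2}$ therefore satisfies $\partial^2\phi=-\frac12Q\phi=0$. This says that $\phi_{11}=\phi_{22}$ and $\phi_{12}=0$, so all third derivatives of $\phi$ vanish. Since $\phi(0)=1$, $\nabla\phi(0)=0$ and $\Delta\phi(0)=-\frac12\Delta U(0)=\lambda/2$, we get $\phi=1+\lambda|x|^2/8$. The value of $\int e^V$ follows in polar coordinates. ∎

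## 5. The peaks

Fix $a\in S$ and $r>0$ such that $\overline B_{2r}(a)$ lies in $\Omega$ and contains no other point of $S$. Let $x_p$ and $y_p$ be any maximum points of $u$ and $v$ on this closed ball. Put $m=u(x_p)$ and $\mu^{-2}=pm^{p-1}$.

In this section we pass freely to further subsequences. The limits we find do not depend on these choices, so they hold along the whole sequence fixed in Section 3. By Lemma 2 we may assume that $m\to\ell<\infty$, and then $v(y_p)\to\ell$ as well.

**Step 1: the lower bound for the height.** By Lemma 3,
$$1\le E_a=\lim\frac12\int_{B_{2r}(a)}(vf+ug)\le\ell\gamma_a .$$
So $\ell>0$, and Lemma 4 gives $\gamma_a\le8\pi\ell$. Since $u,v\to0$ locally uniformly off $S$ by (5), we also get $x_p,y_p\to a$.

Apply Lemma 1 at $x_p$ with $\rho<r$, and note that
$$\int_{B_\rho(x_p)}f\log v\le\log v(y_p)\int_{B_\rho(x_p)}f\ \to\ \gamma_a\log\ell .$$
Letting $p\to\infty$, then $\rho\to0$, then $\alpha\to2$, we obtain $4\pi\ell\le\gamma_a\log\ell$. In particular $\ell>1$, and so
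$$4\pi\ell\le\gamma_a\log\ell\le8\pi\ell\log\ell . \tag{7}$$
It also follows that $\mu\to0$, because
$$\frac1p\log\frac1\mu\to\frac12\log\ell>0. \tag{8}$$

**Step 2: rescaling.** On $\Omega_p=(\Omega-x_p)/\mu$ define
$$w(x)=\frac pm\big(u(x_p+\mu x)-m\big),\qquad z(x)=\frac pm\big(v(x_p+\mu x)-m\big),\qquad\psi(x)=\frac{\mu^2}mf(x_p+\mu x).$$
Then $w(0)=0$, $\nabla w(0)=0$, and
$$-\Delta w=\Big(1+\frac zp\Big)^p=\psi,\qquad-\Delta z=m^{\theta_p}\Big(1+\frac wp\Big)^q . \tag{9}$$
Lemma 2 gives $|z-w|\le C$, and (4) gives $\int_{\Omega_p}\psi\le C$. On $B_{r/\mu}$ we have $w\le0$, hence $z\le C$ and $\psi\le C$. Green's formula and (3) yield
$$|\nabla w(x)|\le C\int_{\Omega_p}\frac{\psi(y)}{|x-y|}\,dy\qquad(x\in B_{r/\mu}).$$
The kernel $1/|x|$ belongs to $L^1$ on the unit disc and to $L^4\cap L^\infty$ outside it. Splitting the convolution accordingly gives
$$\|\nabla w\|_{L^s(B_{r/(2\mu)})}\le C\|\psi\|_{L^s(B_{r/\mu})}+C\|\psi\|_{L^1(\Omega_p)}\le C\qquad(s=4,\infty). \tag{10}$$

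Thus $w$ and $z$ are locally uniformly bounded. By (9) and elliptic estimates, a subsequence of $(w,z)$ converges in $C^2_{\rm loc}(\mathbb R^2)$ to a pair $(U,V)$. By (9), (10) and $|z-w|\le C$, this pair satisfies the hypotheses of Lemma 5 with $\lambda=\ell^\theta$. Hence
$$U=-2\log\Big(1+\frac{\ell^\theta}8|x|^2\Big),\qquad V=U+\theta\log\ell . \tag{11}$$
Moreover, $\psi\to e^V$ locally uniformly, and $\int e^V=8\pi$.

**Step 3: the upper bound for the height.** Green's formula for $u(x_p)$, divided by $m$, reads
$$1=\int_{\Omega_p}\frac{G(x_p,x_p+\mu y)}p\,\psi(y)\,dy .$$
The integrand is nonnegative. By (8), it tends to $\frac{\log\ell}{4\pi}e^{V(y)}$ for every $y\ne0$. Fatou's lemma gives $2\log\ell\le1$. So equality holds throughout (7), and with Lemma 4 we conclude that
$$\ell=\sqrt e,\qquad\gamma_a=8\pi\sqrt e,\qquad E_a=8\pi e. \tag{12}$$

**Step 4: the two maximum points.** Let $\xi_p=(y_p-x_p)/\mu$. Then $z(\xi_p)\ge z(0)\ge-C$. Since $y_p-x_p\to0$, we have $B_1(\xi_p)\subset B_{r/(2\mu)}$. The bound (10) with $s=\infty$ and the bound $|z-w|\le C$ show that $z\ge-C$ on $B_1(\xi_p)$. Hence $\int_{B_1(\xi_p)}\psi\ge c>0$.

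If $|\xi_p|\to\infty$ along a subsequence, then Fatou's lemma on $B_{r/\mu}\setminus B_1(\xi_p)$ gives
$$8\pi+c\le\lim\int_{B_{r/\mu}}\psi=\lim\frac1m\int_{B_r(x_p)}f=\frac{\gamma_a}\ell=8\pi,$$
a contradiction. So $\xi_p$ is bounded. Every limit point $\xi$ satisfies $V(\xi)\ge V(0)$, which forces $\xi=0$ by (11). Thus $\xi_p\to0$.

## 6. Proof of the Theorem

By Lemmas 3 and 4, $S=\{a_1,\dots,a_k\}$ is a nonempty finite subset of $\Omega$.

Assertion (i) follows from (12), because $u,v\to0$ uniformly outside the balls $B_{2r}(a_i)$. Assertion (ii) was proved in Steps 1 and 4. Assertion (iii) is (5) with $\gamma_a=8\pi\sqrt e$, and (v) is Step 2 with $\ell=\sqrt e$.

For (iv), note that
$$h_{a_i}=8\pi\sqrt e\Big(-H(\cdot,a_i)+\sum_{j\ne i}G(\cdot,a_j)\Big),$$
and that $\nabla R(a_i)=2\nabla_xH(a_i,a_i)$ by the symmetry of $H$. So (iv) is the relation $\nabla h_{a_i}(a_i)=0$ of Lemma 4.

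Finally, (4) and (12) give $p\int_\Omega\nabla u\cdot\nabla v\to\mathcal E(\overline\Omega)=8\pi e\,k$. By Lemma 2 and (4),
$$p\int_\Omega|\nabla u|^2=\int_\Omega uf=\int_\Omega vf+O(1/p),\qquad p\int_\Omega|\nabla v|^2=\int_\Omega vg=\int_\Omega ug+O(1/p).$$
So these two quantities have the same limit, which proves (vi). ∎
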